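\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\cA{\mathcal A}
\def\cS{\mathcal S}
\def\eps{\varepsilon}
\def\y{\mathbf y}
\newcommand{\ii}{\mathrm{i}\mkern1mu}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp Stability of Damped Cnoidal Waves]{Sharp Stability of Cnoidal Waves for the Damped Nonlinear Schr\"odinger Equation without Symmetry Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing cubic Schr\"odinger equation on the circle with a linear damping of size $\eps$. Antonelli and Shakarov proved that an even, half-anti-periodic solution starting $\eps$-close to a cnoidal wave follows the cnoidal family for all times, with relative error $O(\sqrt\eps)$. We remove both symmetry assumptions, for every initial mass $m_0$, and we find the exact order of the largest error. It is $\eps$ if $m_0<m_*$, $\eps^{1/2}$ if $m_0=m_*$, and $\eps^{3/4}$ if $m_0>m_*$, where $m_*\approx4.47$ is an explicit critical mass. Below $m_*$, and at every mass for half-anti-periodic data, the admissible size of the perturbation does not depend on $\eps$.

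Cnoidal waves are saddle points of the energy at fixed mass. We control the negative directions by the monodromy of the Zakharov--Shabat system. The fractional exponents are due to the slow passage through a Jordan block at $m_*$.
\end{abstract}

\maketitle

\section{Introduction}
We consider the linearly damped cubic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
\ii\partial_t\psi+\partial_{xx}\psi+|\psi|^2\psi+\ii\eps\psi=0,\qquad \psi(0)=\psi_0\in H^1(\T),
\end{equation}
on $\T=\R/2\pi\mathbb Z$. It is globally well posed, and the mass $M[\psi]=\frac12\int_\T|\psi|^2$ of a solution equals
\[
m(t)=m_0e^{-2\eps t},\qquad m_0=M[\psi_0].
\]
For $\eps=0$ and each $m>0$, the equation has a standing wave $e^{\ii\omega t}Q_m$ of mass $m$ with cnoidal profile, see \eqref{eq:Q}. For $\eps>0$ one asks whether a solution that starts near $Q_{m_0}$ stays near the orbit of $Q_{m(t)}$. Since both functions decay like $e^{-\eps t}$, the relevant quantity is the relative error
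\[
\delta(t)=e^{\eps t}\inf_{\gamma,y\in\R}\big\|\psi(t)-e^{\ii\gamma}Q_{m(t)}(\cdot-y)\big\|_{H^1}.
\]
Antonelli and Shakarov \cite[Theorem 1.1]{AS} proved that $\delta(0)\le\eps$ implies $\sup_t\delta(t)\le C(m_0)\sqrt\eps$ for small $\eps$, provided $\psi_0$ is even and half-anti-periodic, that is, $\psi_0(x+\pi)=-\psi_0(x)$. Their proof uses the Lyapunov method of Weinstein \cite{We} around a corrected profile, in the spirit of the work of Derks and van Groesen \cite{DG} on the damped KdV equation.

Each symmetry has a role in \cite{AS}. Evenness removes a direction in which the Hessian of the energy degenerates as $m\to0$. Half-anti-periodicity makes $Q_m$ a minimizer of the energy at fixed mass \cite{GLT}. In the whole of $H^1(\T)$ it is a saddle point, and even the undamped problem is delicate. For $\eps=0$, spectral stability was studied in \cite{IL,GLT,DS}. Deconinck and Upsal \cite{DU} obtained orbital stability results from higher order conservation laws, which require smoother perturbations, and orbital stability in the energy space is stated as an open problem in \cite{LMNP}.

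Our main result needs neither symmetry. Let $K(k)$ and $\mathcal E(k)$ be the complete elliptic integrals, let $k_*\approx0.9089$ be the root of $K=2\mathcal E$, and let $m_*\approx4.47$ be the mass of the cnoidal wave with modulus $k_*$. We set
\[
\alpha(m_0)=\begin{cases}1&\text{if }m_0<m_*,\\ 1/2&\text{if }m_0=m_*,\\ 3/4&\text{if }m_0>m_*.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $m_0>0$ and $R>0$. There exist $\eps^*,C>0$ such that the following holds for $0<\eps<\eps^*$.

\textup{(i)} If $\psi_0\in H^1(\T)$, $M[\psi_0]=m_0$ and $\delta(0)\le R\eps$, then for all $t\ge0$
\begin{equation}\label{eq:main}
\delta(t)\le\frac{C\eps}{\big(|m_0-m_*|+\sqrt\eps\big)^{1/2}\big(|m(t)-m_*|+\sqrt\eps\big)^{1/2}}.
\end{equation}
In particular, $\sup_{t\ge0}\delta(t)\le C\eps^{\alpha(m_0)}$.

\textup{(ii)} There is a smooth, real, even datum as in \textup{(i)} for which $\sup_{t\ge0}\delta(t)\ge C^{-1}\eps^{\alpha(m_0)}$.
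\end{theorem}

Thus the conclusion of \cite{AS} holds for arbitrary $H^1$ perturbations, and its exponent $1/2$ is then optimal at exactly one mass. For $m_0>m_*$ the loss is transient: the error is again $O(\eps)$ once the mass has moved away from $m_*$. In two cases we can also take the perturbation independent of the damping.

\begin{theorem}\label{thm:sub}
Let $m_0>0$. There exist $\delta^*,\eps^*,C>0$ with the following property. Let $0\le\eps<\eps^*$, $\psi_0\in H^1(\T)$, $M[\psi_0]=m_0$ and $\delta(0)\le\delta^*$. If either $m_0<m_*$ or $\psi_0$ is half-anti-periodic, then
\begin{equation}\label{eq:sub}
\delta(t)\le C\big(\delta(0)+\eps\big)\qquad\text{for all }t\ge0.
\end{equation}
Moreover, $\sup_{0\le t\le1}\delta(t)\ge C^{-1}\eps$ when $\psi_0=Q_{m_0}$.
\end{theorem}

For even data the translation $y$ is not needed, so in the class considered in \cite{AS} this replaces $\sqrt\eps$ by the optimal rate $\eps$. The two theorems together show that \eqref{eq:sub} holds for all small $H^1$ perturbations if and only if $m_0<m_*$. We make no claim about perturbations without symmetry and much larger than $\eps$ when $m_0\ge m_*$.

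Let us describe the proof. The function $m^{-1/2}\psi$ solves the integrable NLS equation with a slowly varying coupling constant $m$. Its momentum is conserved, which takes care of the degeneracy at $m=0$. The Zakharov--Shabat monodromy at the spectral parameter $0$ gives a nonnegative invariant of the equation with frozen coupling, and this invariant compensates both negative directions of the energy precisely when $m<m_*$. For $m>m_*$ we also use the monodromy at two non-real spectral parameters. At $m_*$ two modes of opposite Krein signature form a Jordan block. Up to a fast rotation, the critical amplitude $c$ then obeys
\[
\ddot c+\mathrm{const}\cdot\eps^2(t-t_*)^2c\approx0,\qquad m(t_*)=m_*,
\]
which explains the weights in \eqref{eq:main}. The monodromy provides coordinates in which the nonlinear terms are small enough to justify this reduction for times of order $\eps^{-1}$.

Several ingredients come from earlier work. The modulus $k_*$ appears in the spectral analysis of \cite{GLT,DS,DU}, and an eigenvalue of negative Krein signature is exhibited in \cite{GLT}. The Lax pair is that of \cite{ZS}, and we follow \cite{IL,DS,DU} in using squared eigenfunctions. Invariants built from the Floquet discriminant at double points were used for perturbed NLS equations by Li and McLaughlin \cite{LM}. The correction of the energy in Lemma \ref{lem:F} is a variant of the corrected profile of \cite{AS,DG}. A corrected energy also gives the rate $\eps$ in the adiabatic theorem of Bachmann and Schraven \cite{BS} for Gross--Pitaevskii ground states, and it is used by Shakarov \cite{Sh} for constant states under nonlinear damping.

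Section \ref{sec:pre} collects notation and preliminary facts. Theorem \ref{thm:sub} is proved in Section \ref{sec:sub}. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Sections \ref{sec:pass} and \ref{sec:opt}. The Appendix contains the proofs of two lemmas that depend on elliptic integrals.

\section{Preliminaries}\label{sec:pre}
We write $(f,g)=\Re\int_0^{2\pi}f\bar g$, $\av f=\frac1{2\pi}\int_0^{2\pi}f$ and $\xi=\xi_R+\ii\xi_I$. Norms without a subscript are $H^1$ norms. Implicit constants may depend on $m_0$ and $R$, but not on $\eps$ or $t$.

\subsection{Periodic spaces}
Let $\cS$ and $\cA$ be the spaces of $\pi$-periodic and $\pi$-antiperiodic functions in $H^1(\T)$, and write $\xi=\xi_\cS+\xi_\cA$. The superscripts $+$ and $-$ denote the even and odd subspaces. The involution $\iota f(x)=-f(x+\pi)$ equals $1$ on $\cA$ and $-1$ on $\cS$. By Taylor's formula, a smooth function $\Phi$ with $\Phi(0)=0$ satisfies
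\begin{equation}\label{eq:par}
\begin{aligned}
\Phi(\xi)&=\Phi'(0)\xi_\cA+O(\|\xi\|^2)&&\text{if }\Phi\circ\iota=\Phi,\\
\Phi(\xi)&=\Phi'(0)\xi_\cS+O(\|\xi\|\|\xi_\cA\|+\|\xi\|^3)&&\text{if }\Phi\circ\iota=-\Phi.
\end{aligned}
\end{equation}

\subsection{Cnoidal waves}
For $k\in(0,1)$ and $b=2K/\pi$, the cnoidal wave, its frequency and its mass are
\begin{equation}\label{eq:Q}
Q_m=\sqrt2\,kb\operatorname{cn}(bx,k),\qquad\omega=b^2(2k^2-1),\qquad m=\tfrac8\pi K\big(\mathcal E-(1-k^2)K\big).
\end{equation}
The mass is an analytic function of $k^2\in[0,1)$ with positive derivative and range $[0,\infty)$, see \cite{GLT,AS}. Hence $\phi=\phi_m=m^{-1/2}Q_m$ is smooth in $m\in[0,\infty)$, with $\phi_0=\sqrt{2/\pi}\cos x$. It satisfies $M[\phi]=1$ and $-\phi''+\omega\phi-m\phi^3=0$. The inequalities $0<\partial_kK<kK/(1-k^2)$ give $\partial_m\omega>0$ for $m>0$. We set
\[
q=\sqrt{2m}\,\phi,\qquad\theta(x)=\int_0^xq,\qquad w=1-2k^2\operatorname{sn}^2(bx,k),\qquad\nu_0=b^2.
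\]
Since $\theta=2\arcsin(k\operatorname{sn}(bx,k))$, we have
\begin{equation}\label{eq:id}
w=\cos\theta,\qquad q'=-\nu_0\sin\theta,\qquad\nu_0w=\tfrac12q^2-\omega.
\end{equation}
A central role is played by $\sigma(m)=\av w=2\mathcal E/K-1$. From \eqref{eq:id} and $\av{q^2}=2m/\pi$, integration by parts gives, for $m>0$,
\begin{equation}\label{eq:sig}
\partial_m\sigma=-\frac{\av{q\,\partial_mq}}{\nu_0}=-\frac1{\pi\nu_0},\qquad\av{\theta\sin\theta}=\frac{\av{q^2}}{\nu_0}=-2m\,\partial_m\sigma.
\end{equation}
In particular $\sigma$ has a simple zero at $m_*$, and it is positive on $[0,m_*)$.

\subsection{The linearized operator}
Let $L\xi=L_+\xi_R+\ii L_-\xi_I$, where
\[
L_+=-\partial_{xx}+\omega-3m\phi^2,\qquad L_-=-\partial_{xx}+\omega-m\phi^2.
\]
We use the following spectral facts \cite[Section 4]{GLT}, also listed in \cite[Section 2.3]{AS}. For $m\ge0$, each of $L_\pm$ has exactly one negative eigenvalue and no kernel on $\cS$. For $m>0$ the same is true of $L_+$ on $\cA^+$, while $L_+\ge0$ on $\cA^-$ with kernel $\R\phi'$, and $L_-\ge0$ on $\cA$ with kernel $\R\phi$. From \eqref{eq:id} one finds
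\begin{equation}\label{eq:Lw}
L_-1=-\nu_0w,\qquad L_+w=-\nu_0.
\end{equation}
We define the real-linear maps
\[
e(z)=w\Re z+\ii\Im z\quad(z\in\C),\qquad a_0(\xi)=\av{\xi_R}+\ii\av{w\xi_I}.
\]
Then
\begin{equation}\label{eq:e}
a_0(e(z))=\sigma z,\qquad(Le(z),\xi)=-2\pi\nu_0\Re\big(\bar z\,a_0(\xi)\big).
\end{equation}

\begin{lem}\label{lem:abs}
\textup{(a)} Let $H$ be one of $L_\pm$, acting on a space of real functions where it has exactly one negative eigenvalue. If $f\neq0$ and $(Hf,f)\le0$, and $H$ has no kernel, then $(Hg,g)>0$ for every $g\perp Hf$ that is not a multiple of $f$.

\textup{(b)} Let $\mathcal H$ be a closed subspace of $H^1(\T)$ and let $\ell_1,\dots,\ell_n$ be bounded real-linear functionals depending continuously on $m$ in a compact interval. Suppose that $(L\xi,\xi)>0$ for all these $m$ and all nonzero $\xi\in\mathcal H\cap\bigcap_j\ker\ell_j$. Then, for some $A_0>0$ and uniformly in $m$,
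\[
\|\xi\|^2\lesssim(L\xi,\xi)+A_0\textstyle\sum_j|\ell_j(\xi)|^2\qquad\text{on }\mathcal H.
\]
\end{lem}

\begin{proof}
If (a) failed, the form of $H$ would be nonpositive on the plane spanned by $f$ and $g$. This plane contains a nonzero vector orthogonal to the negative eigenfunction, which is impossible. If (b) failed, there would be $m_i\to m$ and $\xi_i\rightharpoonup\xi$ with $\|\xi_i\|=1$, $\ell_j(\xi)=0$ for all $j$, and $\limsup(L\xi_i,\xi_i)\le0$. Lower semicontinuity gives $\xi=0$. But then $\xi_i\to0$ in $L^2$ and $(L\xi_i,\xi_i)\to1$.
\end{proof}

Let $\Sigma=\{\xi\in H^1(\T):(\xi,\sin x)=(\xi,\ii\cos x)=0\}$, the space of functions whose Fourier coefficients $\hat\xi(\pm1)$ are real. It contains $\cS$, $\phi$ and $\ii\phi'$. Note that $\hat\phi(\pm1)>0$, because $\phi$ has the sign of $\cos x$.

\begin{lem}\label{lem:A}
For all $m\ge0$, the form of $L$ is positive definite on
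\[
\mathcal X=\{\xi\in\Sigma\cap\cA:(\xi,\phi)=(\xi,\ii\phi')=0\}.
\]
\end{lem}

\begin{proof}
For $m=0$ we have $L=-\partial_{xx}-1$, and the four conditions remove the modes $\pm1$. Let $m>0$. The kernel elements $\ii\phi$ and $\phi'$ do not belong to $\Sigma$, which settles $L_-$ on $\cA$ and $L_+$ on $\cA^-$. For $L_+$ on $\cA^+$ we apply Lemma \ref{lem:abs}(a) to $f=\partial_mQ_m$, which satisfies $L_+f=-(\partial_m\omega)Q_m$ and $(L_+f,f)=-\partial_m\omega<0$.
\end{proof}

\subsection{Modulation}
Our estimates only involve $H^1$ norms. By persistence of regularity and continuous dependence, we may therefore assume that $\psi_0$ is smooth. The function $u=m(t)^{-1/2}\psi$ satisfies
\[
\ii u_t+u_{xx}+m|u|^2u=0,\qquad\dot m=-2\eps m,\qquad M[u]=1,
\]
and its momentum $P=\frac12\Im\int\bar uu_x$ is constant. As long as $\delta(t)$ is small we have $\hat u(\pm1)\neq0$, so we can write $u(t,x)=e^{\ii\gamma(t)}v(t,x-y(t))$ with $\hat v(\pm1)>0$. Then
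\[
\xi=v-\phi_{m(t)}\in\Sigma,\qquad d:=\|\xi\|\asymp\delta(t).
\]
The constraints on the mass and the momentum read
\begin{equation}\label{eq:con}
(\xi,\phi)=O(d^2),\qquad(\xi,\ii\phi')=-P+O(d^2).
\end{equation}
The function $v$ solves
\[
v_t=X(m,v):=\ii\big(v_{xx}+m|v|^2v-\Gamma v\big)+\Upsilon v_x,\qquad\Gamma\mp\Upsilon=-1+m\,\frac{\Re\widehat{|v|^2v}(\pm1)}{\hat v(\pm1)},
\]
where $\Gamma=\dot\gamma$ and $\Upsilon=\dot y$ are determined by $\Im\hat v_t(\pm1)=0$. They are smooth, $\iota$-invariant functions of $(m,v)$, so \eqref{eq:par} gives
\begin{equation}\label{eq:mod}
|\Gamma-\omega|+|\Upsilon|\lesssim\|\xi_\cA\|+d^2.
\end{equation}
In terms of the action $S_m[v]=\int\frac12|v_x|^2+\frac\omega2|v|^2-\frac m4|v|^4$, we have
\begin{equation}\label{eq:X}
X=-\ii S_m'[v]-\ii(\Gamma-\omega)v+\Upsilon v_x,\qquad S_m'[v]=L\xi+O_{L^2}(d^2).
\end{equation}
For a function $\Phi(m,v)$, we denote by $X\Phi$ its derivative along $X$ at fixed $m$. Thus $\dot\Phi=X\Phi+\dot m\,\partial_m\Phi$ along the solution.

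\section{Lyapunov control below the critical mass}\label{sec:sub}
We first correct the energy so that its time derivative has no term of size $\eps d$. Let $\chi=\partial_m\phi$, so that $(\phi,\chi)=0$, and set
\begin{equation}\label{eq:G}
G(m,\xi)=S_m[\phi+\xi]-S_m[\phi]=\tfrac12(L\xi,\xi)-m\int\Big(\phi\,\xi_R|\xi|^2+\tfrac14|\xi|^4\Big).
\end{equation}
The cubic term vanishes on $\cS$, so the last integral is $O(d^2\|\xi_\cA\|+d^4)$.

\begin{lem}\label{lem:F}
The functional $F=G-\dot m\,(\xi,\ii\chi)$ satisfies
\[
\dot F=\tfrac12\dot m\,\big((\partial_mL)\xi,\xi\big)+O\big(\eps m\,d\,(\|\xi_\cA\|+d^2+\eps)\big).
\]
\end{lem}

\begin{proof}
We have $\xi_t=X-\dot m\chi$ and $(S_m'[v],X)=0$. Hence $\dot G=\dot m\,\partial_mG-\dot m\,(S_m'[v],\chi)$, where $\partial_mG$ is taken at fixed $\xi$. By \eqref{eq:X},
\[
\frac d{dt}(\xi,\ii\chi)=-(S_m'[v],\chi)-(\Gamma-\omega)(\xi,\chi)+\Upsilon(\xi_x,\ii\chi)+\dot m\,(\xi,\ii\partial_m\chi).
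\]
The terms $(S_m'[v],\chi)$ cancel in $\dot F$. We conclude by \eqref{eq:G}, \eqref{eq:mod} and $\ddot m=4\eps^2m$.
\end{proof}

Next we write the Lax pair in vector form. The dot and cross products on $\C^3$ are taken complex bilinear. For $\zeta\in\C$, let
\[
U=\big(\sqrt{2m}\,v_R,\sqrt{2m}\,v_I,\zeta\big),\qquad V=\big(-\sqrt{2m}\,\partial_xv_I,\sqrt{2m}\,\partial_xv_R,m|v|^2-\Gamma\big)+(\Upsilon-\zeta)U.
\]
A direct computation gives
\begin{equation}\label{eq:zc}
XU=V_x-U\times V.
\end{equation}
Let $\mathcal R(x,x_0)\in SO(3,\C)$ be the transfer matrix of
\begin{equation}\label{eq:lax}
\y'=U\times\y.
\end{equation}
By \eqref{eq:zc}, $X\mathcal R=(V(x)\times)\mathcal R-\mathcal R(V(x_0)\times)$, since both sides solve the same equation in $x$ and vanish at $x_0$. We define the $2\pi$-periodic vector $N(x)=N(x;m,v,\zeta)$ by
\[
\mathcal R(x+2\pi,x)-\mathcal R(x+2\pi,x)^{T}=4\pi\sqrt{2m}\;N(x)\times.
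\]
It is smooth in $m>0$ and $v$, it is entire in $\zeta$, and it satisfies
\begin{equation}\label{eq:N}
N_x=U\times N,\qquad XN=V\times N.
\end{equation}
Suppose that, for $v=v^0$ and given $m,\zeta$, all solutions $\y$ of \eqref{eq:lax} are $2\pi$-periodic. Then $N$ vanishes at $v^0$. By variation of constants, each of these solutions satisfies
\begin{equation}\label{eq:lin}
\y(x)\cdot N(x;m,v^0+\xi,\zeta)=\av{\y_1\xi_R+\y_2\xi_I}+O(\|\xi\|^2),
\end{equation}
uniformly in $x$. This applies to $\zeta=0$ and $v^0=\phi_m$, with any coupling $s^2m$ in place of $m$. Indeed $\theta$ is periodic, and a basis of solutions is
\begin{equation}\label{eq:basis}
(1,0,0),\qquad(0,\cos s\theta,\sin s\theta),\qquad(0,-\sin s\theta,\cos s\theta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Suppose first that $m_0<m_*$, and let $I=N\cdot N$ at $\zeta=0$. By \eqref{eq:N}, $I$ is independent of $x$ and $XI=0$. At $\zeta=0$ the vector $N$ is real, and it is a smooth function of $(\sqrt m,v)$ up to $m=0$. It vanishes at $v=\phi_m$ for every value of the coupling, so $N$ and $\partial_{\sqrt m}N$ are both $O(d)$. Together with \eqref{eq:lin} and \eqref{eq:basis}, this gives
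\[
|a_0(\xi)|^2-O(d^3)\le I\lesssim d^2,\qquad|\dot I|\lesssim\eps\sqrt m\,d^2.
\]
By \eqref{eq:Lw}, $(L_+w,w)=(L_-1,1)=-2\pi\nu_0\sigma<0$ for $m\in[0,m_0]$. Lemma \ref{lem:abs}(a) then shows that $L$ is positive definite on $\cS\cap\ker a_0$. Combining this with Lemmas \ref{lem:A} and \ref{lem:abs}(b), we get
\[
d^2\lesssim(L\xi,\xi)+A_0\big((\xi,\phi)^2+(\xi,\ii\phi')^2+|a_0(\xi)|^2\big),\qquad m\in[0,m_0].
\]
In view of \eqref{eq:con} and \eqref{eq:G}, for a large constant $A$ and small $d$ we have
\[
Z:=F+A(P^2+I+\eps^2)\asymp d^2+\eps^2.
\]
By Lemma \ref{lem:F}, $|\dot Z|\lesssim\eps\sqrt m\,Z$, and $\int_0^\infty\eps\sqrt m\,dt\le\sqrt{m_0}$. Gronwall's lemma and a continuity argument give \eqref{eq:sub}. If $\psi_0\in\cA$, then $\xi\in\cA$ for all times, and the same proof works for every $m_0$ without the term $I$.

Finally, let $\psi_0=Q_{m_0}$. We have $\frac d{dt}(\xi,\chi)=2\eps m\|\chi\|_{L^2}^2+O(d)$. Moreover $\chi\ne0$, because $L_+\chi=\phi^3-(\partial_m\omega)\phi\neq0$. Integrating over $[0,1]$ gives $\eps\lesssim\sup_{[0,1]}d$.
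\end{proof}

\section{The passage through the critical mass}\label{sec:pass}
Theorem \ref{thm:sub} implies Theorem \ref{thm:main} when $m_0<m_*$. From now on, $m_0\ge m_*$.

\subsection{Squared eigenfunctions}
At $v=\phi$, the Lax pair reduces to
\[
U^0=(q,0,\zeta),\qquad V^0=(-\zeta q,\,q',\,\nu_0w-\zeta^2),\qquad V^0\cdot V^0=\zeta^4+2\omega\zeta^2+\nu_0^2=:\nu(\zeta)^2.
\]
Since $|\omega|<\nu_0$, we can take $\nu>0$ for real $\zeta^2$, and $\nu$ is analytic near these $\zeta$. By \eqref{eq:zc}, the vector $T=V^0/\nu$ solves $\y'=U^0\times\y$. Let $B$ and $\tilde B$ be the solutions with initial values $(T_3(0),\pm\ii,-T_1(0))$, respectively. The relations
\begin{equation}\label{eq:frame}
\begin{gathered}
T\cdot T=1,\quad B\cdot\tilde B=2,\quad B\cdot B=\tilde B\cdot\tilde B=T\cdot B=T\cdot\tilde B=0,\\
T\times B=-\ii B,\qquad B\times\tilde B=-2\ii T
\end{gathered}
\end{equation}
hold at $x=0$, hence for all $x$. Since $q$ is even, uniqueness for the differential equation gives
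\begin{equation}\label{eq:refl}
\tilde B(x,\zeta)=(B_1,-B_2,B_3)(-x,\zeta),\qquad B(x,-\zeta)=(B_1,B_2,-B_3)(-x,\zeta).
\end{equation}
At $\zeta=0$ we have $B=(1,\ii\cos\theta,\ii\sin\theta)$ and $T=(0,-\sin\theta,\cos\theta)$. Differentiating $B'=U^0\times B$ and using $V^0\times B=-\ii\nu B$, we find
\begin{equation}\label{eq:sq}
L_-B_1=\ii\nu B_2,\qquad L_+B_2=-\ii\nu B_1.
\end{equation}

Let $D=\operatorname{diag}(-1,-1,1)$. The vectors $U^0$ and $T$ are invariant under $\y\mapsto D\y(\cdot+\pi)$. Hence this map multiplies $B$ by a scalar, which equals $-1$ at $\zeta=0$, and it multiplies $\tilde B$ by the inverse scalar. To compute the scalar, we integrate over $[0,\pi]$ the identity $(\tilde B\cdot\partial_\zeta B)'=(B\times\tilde B)_3=-2\ii T_3$. We obtain
\begin{equation}\label{eq:flo}
DB(x+\pi)=-e^{-\ii\pi\vartheta(\zeta)}B(x),\qquad\vartheta(\zeta)=\int_0^\zeta\frac{\nu_0\sigma-s^2}{\nu(s)}\,ds,
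\end{equation}
which agrees with the quasi-momentum computed in \cite{DS,DU}. At a zero of $\vartheta$, all solutions are $2\pi$-periodic and \eqref{eq:lin} applies. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:tau}
There exist $m_1\in(0,m_*)$ and a smooth function $\tau:[m_1,\infty)\to\R$ such that $\vartheta(\pm\sqrt\tau)=0$, the quotient $\tau/\sigma$ is smooth and positive, and $\tau<\nu_0\sigma$ for $m>m_*$. With $\nu_1=\nu(\sqrt\tau)$, the function $\kappa=(\nu_0-\nu_1)/\sigma$ is smooth and negative on $[m_1,\infty)$.
\end{lem}

In the rest of this section, $m\in[m_1,m_0]$. We shall use repeatedly the following observation. If a function $\Phi(\zeta)$ is analytic in $\zeta$ and smooth in the other variables, then
\begin{equation}\label{eq:div}
\frac1\sigma\Big(\Phi(0)-\frac{\Phi(\sqrt\tau)+\Phi(-\sqrt\tau)}2\Big)\quad\text{is smooth, also at }m=m_*.
\end{equation}
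Indeed, the even part of $\Phi$ is analytic in $\zeta^2$, and $\tau/\sigma$ is smooth.

\subsection{The critical modes}
Let $(g_1,g_2)$ be the average of $(B_1,-\ii B_2)$ over $\zeta=\pm\sqrt\tau$. By \eqref{eq:refl} it is the even part of $(B_1,-\ii B_2)$, and by \eqref{eq:flo} it is $\pi$-periodic. By \eqref{eq:sq},
\begin{equation}\label{eq:g}
L_-g_1=-\nu_1g_2,\qquad L_+g_2=-\nu_1g_1.
\end{equation}
The functions $g_1,g_2$ are real, since they are even and real at $x=0$. For $\tau\neq0$ we have $\av{B_1B_2}=0$, because $B_1'=-\zeta B_2$. Moreover, \eqref{eq:refl} and \eqref{eq:frame} give $\av{\tilde B_1B_2}=-\av{B_1\tilde B_2}=\ii\av{T_3}$. Therefore
\begin{equation}\label{eq:krein}
\av{g_1g_2}=-\tfrac\ii2\av{(B_1+\tilde B_1)B_2}=\frac{\nu_0\sigma-\tau}{2\nu_1}>0\qquad\text{for }m>m_*.
\end{equation}
We define
\[
a_1(\xi)=\av{g_1\xi_R}+\ii\av{g_2\xi_I},\qquad z(\xi)=\frac{a_0(\xi)-a_1(\xi)}\sigma.
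\]
The functional $z$ is smooth in $m$ by \eqref{eq:div}. Equations \eqref{eq:Lw} and \eqref{eq:g} give $\nu_1\av{g_2}=\nu_0\av{g_1w}$ and $\nu_0\av{g_2}=\nu_1\av{g_1w}$. Since $\nu_0\ne\nu_1$ for $m\neq m_*$, both means vanish. Hence $a_1\circ e=0$ and $z\circ e$ is the identity of $\C$, also at $m_*$ by continuity. We decompose
\[
\xi=e(z)+r,\qquad z=z(\xi).
\]
Then $z(r)=0$, $r_\cA=\xi_\cA$ and $a_0(r)=a_1(r)=a_1(\xi)$.

\begin{lem}\label{lem:r}
For some $A_0>0$, uniformly for $m\in[m_1,m_0]$,
\[
\|r\|^2\lesssim(Lr,r)+A_0\big(|a_1(\xi)|^2+(\xi,\phi)^2+(\xi,\ii\phi')^2\big).
\]
\end{lem}

\begin{proof}
By Lemmas \ref{lem:A} and \ref{lem:abs}(b), it suffices to show that $(Lr,r)>0$ for nonzero $r\in\cS$ with $z(r)=a_1(r)=0$. If $m>m_*$, this follows from Lemma \ref{lem:abs}(a), \eqref{eq:g} and \eqref{eq:krein}, taking $f=g_2$ for $L_+$ and $f=g_1$ for $L_-$. If $m\le m_*$, we use $a_0(r)=0$ and take $f=w$ and $f=1$. We find $(Lr,r)\ge0$, with equality only if $r\in e(\C)$. The latter is excluded by $z(r)=0$.
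\end{proof}

\subsection{Nonlinear coordinates}
Assume now that $\delta(0)\le R\eps$, so that $|P|\lesssim\eps$. We work on a time interval starting at $0$ on which $m\ge m_1$ and $d\le\eps^{1/3}$. Set
\[
\lambda=(\sigma^4+\Lambda\eps^2)^{1/4}\asymp|m-m_*|+\sqrt\eps,\qquad Y=\|r\|+\lambda^{1/2}d+\eps,
\]
where the constant $\Lambda\geq1$ is fixed below. Note that
\begin{equation}\label{eq:d2}
d^2\lesssim\eps^{1/12}Y,\qquad d^2\lesssim\lambda.
\end{equation}
We replace the linear functionals $a_0$ and $a_1$ by components of the monodromy.

\begin{lem}\label{lem:beta}
There is a function $\beta(\zeta)=\beta(m,v,\zeta)$ such that $\beta$ and $X\beta$ are smooth in $(m,v)$ and analytic in $\zeta$, and such that the following holds for $\zeta\in\{0,\pm\sqrt\tau\}$. The function $\beta$ is odd under $\iota$, its linear part is $\av{B_1\xi_R+B_2\xi_I}$, and
\begin{equation}\label{eq:beta}
|\beta|\lesssim Y,\qquad|X\beta-\ii\nu\beta|\lesssim\min\big\{d^2,(|P|+d^2)Y\big\}.
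\end{equation}
Moreover, at $\zeta=0$ we have $\partial_m\beta=\ell(\xi_\cS)+O(d^2)$, where $\ell$ is a bounded real-linear functional, smooth in $m$, with
\begin{equation}\label{eq:ell}
\ell(e(z))=\ii\,\partial_m\sigma\,\Im z+O(|\sigma||z|).
\end{equation}
\end{lem}

\begin{proof}
Let $n=\av{B\cdot N}$ and $V^1=V-V^0$, so that $\|V^1\|_{L^2}\lesssim d$. By \eqref{eq:frame}, $N\times B=\ii(B\cdot N)T-\ii(T\cdot N)B$. Hence \eqref{eq:N} gives
\begin{equation}\label{eq:Xn}
Xn-\ii\nu n=\ii\av{(B\cdot N)(T\cdot V^1)}-\ii\av{(T\cdot N)(B\cdot V^1)}.
\end{equation}
Replacing $v$ by $\iota v$ transforms $U,V,N$ by the map $\y\mapsto D\y(\cdot+\pi)$. So $\av{T\cdot V^1}$ is $\iota$-invariant, and by \eqref{eq:par} it equals $j(\xi_\cA)+O(d^2)$ for a bounded real-linear functional $j$, which is analytic in $\zeta$.

We remove $j$ by a change of phase. By Lemmas \ref{lem:A} and \ref{lem:abs}(b), $L$ is coercive on $\mathcal X$. Thus there are $f_1,f_2\in\mathcal X$, smooth in $m$, with $(Lf_1,\cdot)=\Re j$ and $(Lf_2,\cdot)=\Im j$ on $\mathcal X$. Put $h=(\ii\xi,f_1)+\ii(\ii\xi,f_2)$. This function is $\iota$-invariant, and it is analytic in $\zeta$ because it depends complex linearly on $j$. Since $f_1,f_2$ are orthogonal to $\phi$ and $\ii\phi'$, \eqref{eq:X} and \eqref{eq:con} give
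\[
Xh=(L\xi,f_1)+\ii(L\xi,f_2)+O(d^2)=j(\xi_\cA)+O(|P|+d^2).
\]
We define $\beta=ne^{-\ii h}$. The regularity of $X\beta$ follows from \eqref{eq:Xn}.

Now let $\zeta\in\{0,\pm\sqrt\tau\}$, so that $|\zeta|\lesssim|\sigma|^{1/2}$. By \eqref{eq:flo}, $\beta$ is odd under $\iota$. Its linear part is given by \eqref{eq:lin}. Since $N=O(d)$, \eqref{eq:Xn} gives $X\beta-\ii\nu\beta=O(d^2)$. To improve this bound we use four estimates:
\begin{gather*}
\|N\|_{L^\infty}\lesssim Y,\qquad|\av{B\cdot V^1}|\lesssim Y,\qquad|\av{T\cdot N}|\lesssim|P|+d^2,\\
\|B\cdot N-n\|_{L^\infty}+\|T\cdot N-\av{T\cdot N}\|_{L^\infty}\lesssim d\,\|N\|_{L^\infty}.
\end{gather*}
For the first two, it suffices to evaluate the linear parts at $\zeta=0$ on $e(z)$, the remaining contributions being $O(\|r\|+|\zeta|d+d^2)$. For $N$, \eqref{eq:lin} shows that the components along $B,\tilde B,T$ are $\sigma z$, $\sigma\bar z$ and $0$. The linear part of $B\cdot V^1$ at $\zeta=0$ on $\xi\in\cS^+$ is, by \eqref{eq:mod},
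\[
\sqrt{2m}\,\big(-\xi_I'+\ii w\xi_R'+\ii q\xi_R\sin\theta\big),
\]
which is odd in $x$ and so has mean zero. The third estimate follows from \eqref{eq:con}, since the linear part of $T\cdot N$ is $\nu^{-1}\av{-\zeta q\xi_R+q'\xi_I}$. The fourth follows from $(\y\cdot N)'=\y\cdot((U-U^0)\times N)$ for $\y=B,T$. Inserting these estimates in \eqref{eq:Xn}, we get
\[
Xn-\ii\nu n=\ii n\,j(\xi_\cA)+O\big((|P|+d^2)Y\big),
\]
and \eqref{eq:beta} follows from the formula for $Xh$.

Finally let $\zeta=0$. The function $\partial_m\beta$ is odd under $\iota$, and we let $\ell$ be its linear part. By \eqref{eq:lin} and \eqref{eq:basis},
\[
(1,\ii\cos s\theta,\ii\sin s\theta)\cdot N(s^2m,\phi_m+\xi,0)=\av{\xi_R}+\ii\av{\xi_I\cos s\theta}+O(d^2),
\]
with a remainder that is smooth in $(s,\xi)$. Differentiating at $s=1$ gives
\[
\partial_m\beta=-\frac\ii{2m}\av{\xi_I\,\theta\sin\theta}+O(\|N\|_{L^\infty}+d^2).
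\]
For $\xi=e(z)$ we have $\|N\|_{L^\infty}\lesssim|\sigma||z|+|z|^2$, so \eqref{eq:ell} follows from \eqref{eq:sig}.
\end{proof}

We set $\mu=(\nu_0+\nu_1)/2$ and
\[
\beta_0=\beta(0),\qquad\beta_1=\frac{\beta(\sqrt\tau)+\beta(-\sqrt\tau)}2,\qquad c=\frac{\beta_0-\beta_1}\sigma,\qquad p=\frac{\beta_0+\beta_1}2.
\]
By \eqref{eq:div}, these functions of $(m,v)$ are smooth. They are odd under $\iota$, so \eqref{eq:par} gives
\begin{equation}\label{eq:cz}
\beta_0=a_0(\xi)+O(dY),\qquad\beta_1=a_1(\xi)+O(dY),\qquad c=z+O(dY).
\end{equation}
We also have $|c|\lesssim d$ and $|p|\lesssim Y$.

\begin{prop}\label{prop:ode}
The functions $c$ and $\tilde p=p+\ii\dot\sigma\bar c/(4\mu)$ satisfy
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot c&=\ii\mu c+\ii\kappa\tilde p+O\big((\eps+d^2)Y/\lambda\big),\\
\dot{\tilde p}&=\ii\mu\tilde p+\tfrac\ii4\kappa\sigma^2c+O\big((\eps+d^2)Y\big).
\end{aligned}
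\end{equation}
\end{prop}

\begin{proof}
Let $E_0=X\beta_0-\ii\nu_0\beta_0$ and $E_1=X\beta_1-\ii\nu_1\beta_1$. Both are $O((\eps+d^2)Y)$ by \eqref{eq:beta}, and
\[
Xc=\ii\mu c+\ii\kappa p+\frac{E_0-E_1}\sigma,\qquad Xp=\ii\mu p+\tfrac\ii4\kappa\sigma^2c+\frac{E_0+E_1}2.
\]
For $|\sigma|\ge\sqrt\eps$, the quotient $(E_0-E_1)/\sigma$ is $O((\eps+d^2)Y/\lambda)$. For $|\sigma|\le\sqrt\eps$ we argue differently. The quotient is smooth by \eqref{eq:div} and odd under $\iota$, and it has no linear part by \eqref{eq:beta}. By \eqref{eq:par} it is $O(dY)$, and $d\le(\eps+d^2)/\sqrt\eps$ gives the same bound as before.

Since $\partial_mc$ is odd under $\iota$, it is $O(d)$. Also $\eps d\lesssim\eps Y/\lambda$ and $\tilde p-p=O(\eps d)$, so the first equation follows. By \eqref{eq:ell} and \eqref{eq:cz}, $\partial_m\beta_0=\ii\,\partial_m\sigma\Im c+O(Y)$. As $p=\beta_0-\sigma c/2$, we get
\[
\partial_mp=\partial_m\sigma\,\big(\ii\Im c-\tfrac12c\big)+O(Y)=-\tfrac12\partial_m\sigma\,\bar c+O(Y).
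\]
Thus $\dot p=\ii\mu p+\frac\ii4\kappa\sigma^2c-\frac12\dot\sigma\bar c+O((\eps+d^2)Y)$. Using the first equation and $\eps\lesssim\lambda$, one checks that the passage from $p$ to $\tilde p$ cancels the term $\frac12\dot\sigma\bar c$.
\end{proof}

\subsection{The Lyapunov functional}
With $J=\Re(\ii\bar c\tilde p)$, we define
\[
W=\frac{|\tilde p|^2}\lambda+\frac{\lambda|c|^2}4+\frac{\dot\lambda}{\kappa\lambda^2}J.
\]
We have $|\dot\lambda|\le|\dot\sigma|\lesssim\eps$, with a constant independent of $\Lambda$, and $\lambda^2\ge\Lambda^{1/2}\eps$. We fix $\Lambda$ so large that $|\dot\lambda|\le|\kappa|\lambda^2/2$. Then
\begin{equation}\label{eq:Weq}
W\asymp\frac{|\tilde p|^2}\lambda+\lambda|c|^2,\qquad|\beta_0|^2+|\beta_1|^2\lesssim\lambda W.
\end{equation}

\begin{lem}\label{lem:W}
We have $|\dot W|\lesssim\eps^2\lambda^{-3}W+(\eps+d^2)\lambda^{-1/2}\,YW^{1/2}$.
\end{lem}

\begin{proof}
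By \eqref{eq:Weq}, the remainders in \eqref{eq:ode} contribute the second term. Without them,
\[
\frac d{dt}|c|^2=2\kappa J,\qquad\frac d{dt}|\tilde p|^2=-\frac{\kappa\sigma^2}2J,\qquad\dot J=\kappa\Big(|\tilde p|^2-\frac{\sigma^2|c|^2}4\Big),
\]
and therefore
\[
\dot W=(\lambda^2-\sigma^2)\Big(\frac{\kappa J}{2\lambda}+\frac{\dot\lambda|c|^2}{4\lambda^2}\Big)+J\,\frac d{dt}\Big(\frac{\dot\lambda}{\kappa\lambda^2}\Big).
\]
We conclude by $0\le\lambda^2-\sigma^2\lesssim\eps^2/\lambda^2$, $|\ddot\lambda|\lesssim\eps^2/\lambda$ and $|J|\lesssim W$.
\end{proof}

The remaining modes are controlled by the energy, after one more correction.

\begin{prop}\label{prop:Z}
For a large constant $A$ and small $\eps$, the functional
\[
Z=\tilde F+A(W+\eps^2),\qquad\tilde F=F+\frac{\dot m}{2\mu}\Im(c^2),
\]
satisfies
\begin{equation}\label{eq:Z}
Y^2+W\lesssim Z,\qquad|\dot Z|\lesssim\big(\eps^2\lambda^{-3}+(\eps+d^2)\lambda^{-1/2}\big)Z.
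\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:e},
\[
(L\xi,\xi)=(Lr,r)-2\pi\nu_0\big(\sigma|z|^2+2\Re(\bar z\,a_1(\xi))\big).
\]
By \eqref{eq:cz} and \eqref{eq:Weq}, each of $\lambda|z|^2$, $|z||a_1(\xi)|$ and $|a_1(\xi)|^2$ is $O(W+d^2Y)$. In addition, \eqref{eq:G} gives $\tilde F=\frac12(L\xi,\xi)+O(\eps Y+d^2Y)$. We combine these facts with Lemma \ref{lem:r}, \eqref{eq:con} and $\lambda d^2\lesssim\|r\|^2+\lambda|z|^2$. For some $C_1,C_2>0$ we obtain
\[
Y^2\le C_1\tilde F+C_2\big(W+\eps^2+\eps Y+d^2Y\big).
\]
The last two terms are absorbed by Young's inequality and \eqref{eq:d2}. This proves the first bound.

Differentiating \eqref{eq:Lw} in $m$ and using \eqref{eq:sig}, we find
\begin{align*}
((\partial_mL_+)w,w)&=2\pi(\nu_0\partial_m\sigma-\sigma\partial_m\nu_0)=-2+O(|\sigma|),\\
((\partial_mL_-)1,1)&=-2\pi(\nu_0\partial_m\sigma+\sigma\partial_m\nu_0)=2+O(|\sigma|).
\end{align*}
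Hence $((\partial_mL)\xi,\xi)=-2\Re(c^2)+O(dY)$, and Lemma \ref{lem:F} gives $\dot F=-\dot m\Re(c^2)+O(\eps dY)$. On the other hand, \eqref{eq:ode} and \eqref{eq:d2} give $\frac d{dt}\Im(c^2)=2\mu\Re(c^2)+O(dY)$. Therefore
\[
|\dot{\tilde F}|\lesssim\eps dY\le\eps\lambda^{-1/2}Y^2.
\]
Together with Lemma \ref{lem:W}, this proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Since $d(0)\lesssim\eps$, we have $Z(0)\lesssim\eps^2/\lambda(0)\lesssim\eps^{3/2}$. Consider the maximal time interval on which $m\ge m_1$, $d\le\eps^{1/3}$ and $Z\le\eps^{4/3}$. There, $d^2\lesssim Z/\lambda\lesssim\eps^{5/6}$. As $|\dot m|\asymp\eps$, on this interval we have
\[
\int\eps^2\lambda^{-3}dt\lesssim1,\qquad\int\eps\lambda^{-1/2}dt\lesssim1,\qquad\int d^2\lambda^{-1/2}dt\lesssim\eps^{1/3}\int_{m_1}^{m_0}\lambda^{-3/2}dm\lesssim\eps^{1/12}.
\]
Gronwall's lemma and \eqref{eq:Z} give
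\begin{equation}\label{eq:fin}
Y^2+W\lesssim Z\lesssim\frac{\eps^2}{\lambda(0)},\qquad d^2\lesssim\frac{\eps^2}{\lambda(0)\lambda(t)}.
\end{equation}
For small $\eps$, both bootstrap assumptions are improved. So \eqref{eq:fin}, and with it \eqref{eq:main}, holds until the mass reaches $m_1$. At that time $\delta\lesssim\eps\lambda(0)^{-1/2}\lesssim\eps^{3/4}$. Theorem \ref{thm:sub}, applied with initial mass $m_1<m_*$, gives \eqref{eq:main} for all later times.
\end{proof}

\section{Optimality of the error bounds}\label{sec:opt}
We still assume $m_0\ge m_*$, and we add a small constant to the cnoidal wave. More precisely, let
\[
\psi_0=\sqrt{m_0}\,(1+\pi s^2\eps^2)^{-1/2}(\phi_{m_0}+s\eps),
\]
where $s>0$ is fixed so that $\delta(0)\le R\eps$. Then $M[\psi_0]=m_0$, the function $v$ stays even, $P=0$, and $\beta_0(0)=s\eps+O(\eps^2)$. Let $t_*$ be the time at which $m=m_*$. We first show that this perturbation survives until $t_*$. For that purpose we need the following lemma, proved in the Appendix.

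\begin{lem}\label{lem:simple}
For $m>m_*$, the kernel of $\mathcal T(h_1,h_2)=(L_-h_1+\nu_0h_2,\,L_+h_2+\nu_0h_1)$ on $\cS^+\times\cS^+$ is spanned by $(1,w)$.
\end{lem}

\begin{prop}\label{prop:low}
For small $\eps$, we have $W(t_*)\gtrsim\eps^2/\lambda(0)$.
\end{prop}

\begin{proof}
If $m_0=m_*$, then $t_*=0$ and the claim follows from \eqref{eq:Weq}. Let $m_0>m_*$, so that $\lambda(0)\asymp1$. Fix $0<\eta<m_0-m_*$, and let $t_\eta$ be the time at which $m=m_*+\eta$. The symbol $O_\eta$ allows constants depending on $\eta$; all other constants are independent of it. On $[0,t_\eta]$, \eqref{eq:fin} gives $d+Y=O_\eta(\eps)$. Since $P=0$, Lemma \ref{lem:beta} and \eqref{eq:X} yield
\[
\dot\beta_0=\ii\nu_0\beta_0+\dot m\,\ell(\xi_\cS)+O_\eta(\eps^3),\qquad\partial_t\xi_\cS=-\ii L\xi_\cS+O_\eta(\eps^2),
\]
the last remainder being measured in $L^2$. By \eqref{eq:ell},
\[
\Omega(m):=\frac{\ell(w)-\ii\ell(\ii)}{2\sigma}=\frac{\partial_m\sigma}{2\sigma}+O(1).
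\]
On $\cS^+$ we can write $(\ell-\Omega a_0)(\xi)=\av{f_1\xi_R}+\ii\av{f_2\xi_I}$, with even, $\pi$-periodic, complex-valued $f_1,f_2\in H^{-1}$. The choice of $\Omega$ means that $\av{f_1w}+\av{f_2}=0$. The operator $\mathcal T$ is symmetric and Fredholm. By Lemma \ref{lem:simple}, the equation $\mathcal T(h_1,h_2)=\ii(f_2,f_1)$ thus has a solution in $\cS^+\times\cS^+$ that is smooth in $m>m_*$. The functional $h(\xi)=\av{h_1\xi_R}+\ii\av{h_2\xi_I}$ then satisfies
\[
h(-\ii L\xi)-\ii\nu_0h(\xi)=\ell(\xi)-\Omega a_0(\xi)\qquad\text{on }\cS^+.
\]
Consequently $\tilde\beta=\beta_0-\dot m\,h(\xi_\cS)$ solves $\dot{\tilde\beta}=(\ii\nu_0+\dot m\,\Omega)\tilde\beta+O_\eta(\eps^3)$. Integrating, we get
\[
|\beta_0(t_\eta)|=s\eps\exp\Big(\int_{m_0}^{m_*+\eta}\Re\Omega\,dm\Big)+O_\eta(\eps^2).
\]
The exponential is comparable to $\eta^{1/2}$, and $\lambda(t_\eta)\asymp\eta$ for $\eps\le\eta^2$. By \eqref{eq:Weq}, there is $c_1>0$ independent of $\eta$ such that $W(t_\eta)^{1/2}\ge c_1\eps$ whenever $\eps$ is small in terms of $\eta$.

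On $[t_\eta,t_*]$ we have $Y\lesssim\eps$ and $d^2\lesssim\eps$ by \eqref{eq:fin}. Lemma \ref{lem:W}, integrated backward in time, gives
\[
W(t_\eta)^{1/2}\lesssim W(t_*)^{1/2}+\int_{t_\eta}^{t_*}\eps^2\lambda^{-1/2}dt\lesssim W(t_*)^{1/2}+\eta^{1/2}\eps.
\]
Choosing $\eta$ small proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
Let $y_0=\eps\lambda(0)^{-1/2}$, and let $c_{\max}$ be the maximum of $|c|$ on $[t_*,t_*+\eps^{-1/2}]$. On this interval $\lambda\asymp\sqrt\eps$, and \eqref{eq:fin} gives $Y\lesssim y_0$ and $d^2\lesssim\eps$. Denote by $c^\flat$ and $p^\flat$ the functions $c$ and $\tilde p$ multiplied by $\exp(-\ii\int_{t_*}^t\mu)$. By \eqref{eq:ode},
\[
|\dot p^\flat|\lesssim\eps(c_{\max}+y_0),\qquad\text{hence}\qquad\dot c^\flat=\ii\kappa\,\tilde p(t_*)+O\big(\sqrt\eps\,(c_{\max}+y_0)\big).
\]
The function $\kappa$ is negative and bounded away from zero. Integrating over the interval, we obtain $|\tilde p(t_*)|\lesssim\sqrt\eps\,(c_{\max}+y_0)$. Proposition \ref{prop:low} and \eqref{eq:Weq} then give
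\[
y_0^2\lesssim W(t_*)\lesssim\sqrt\eps\,(c_{\max}+y_0)^2.
\]
For small $\eps$ it follows that $\sup_td\gtrsim c_{\max}\gtrsim\eps^{-1/4}y_0$. This is comparable to $\eps^{1/2}$ if $m_0=m_*$, and to $\eps^{3/4}$ if $m_0>m_*$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:tau}]
We write $\vartheta(\zeta)=\zeta\,\Theta(m,\zeta^2)$, where
\[
\Theta(m,\tau)=\int_0^1\frac{\nu_0\sigma-\tau s^2}{(\tau^2s^4+2\omega\tau s^2+\nu_0^2)^{1/2}}\,ds.
\]
We have $\Theta(m,0)=\sigma$ and $\partial_\tau\Theta(m_*,0)=-1/(3\nu_0)$. The implicit function theorem gives a smooth root $\tau=3\nu_0\sigma+O(\sigma^2)$ for $m$ near $m_*$.

Now let $m>m_*$, so that $\sigma<0$. For $t>0$,
\[
\vartheta(\ii bt)=\ii b\,\mathcal J(t),\qquad\mathcal J(t)=\int_0^t\frac{\sigma+s^2}{\sqrt{(1+s^2)^2-4k^2s^2}}\,ds.
\]
The function $\mathcal J$ has negative derivative on $(0,\sqrt{|\sigma|})$ and positive derivative afterwards. We substitute $s=\tan(\varphi/2)$ and put $\Delta=(1-k^2\sin^2\varphi)^{1/2}$. Using
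\[
\frac d{d\varphi}\Big(\Delta\tan\frac\varphi2\Big)=\frac1{(1+\cos\varphi)\Delta}+\Delta-\frac1\Delta,
\]
we find
\[
\mathcal J(1)=\frac{(\sigma-1)K}2+\int_0^{\pi/2}\frac{d\varphi}{(1+\cos\varphi)\Delta}=(\mathcal E-K)+\big(\sqrt{1-k^2}+K-\mathcal E\big)=\sqrt{1-k^2}>0.
\]
So $\mathcal J$ has exactly one positive zero $t_0$, which is simple and lies in $(\sqrt{|\sigma|},1)$. The function $\tau=-\nu_0t_0^2$ is smooth and satisfies $-\nu_0<\tau<\nu_0\sigma$. By uniqueness, it continues the root found near $m_*$. Finally,
\[
\kappa=-\frac\tau\sigma\cdot\frac{\tau+2\omega}{\nu_0+\nu_1}.
\]
For $m\ge m_*$ we have $\tau+2\omega>\nu_0(4k^2-3)>0$, because $k_*^2>3/4$. Hence $\kappa<0$ on $[m_1,\infty)$ if $m_1$ is close enough to $m_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:simple}]
The pair $(1,w)$ belongs to the kernel by \eqref{eq:Lw}. The even solutions on $\R$ of the differential system $\mathcal T(h_1,h_2)=0$ form a two-dimensional space, so it suffices to find one that is not periodic. Take $\zeta=\ii bt$ with $t^2=2\omega/\nu_0=2(2k^2-1)>1$. Then $\nu(\zeta)=\nu_0$, and by \eqref{eq:sq} the pair $(B_1,-\ii B_2)$ is a nonzero solution of the system. By \eqref{eq:flo}, the translation by $\pi$ multiplies it by $e^{\pi b\mathcal J(t)}>1$. Its even part is therefore an unbounded even solution.
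\end{proof}

\end{document}
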